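\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\Sch{\mathfrak{S}}
\def\Z{\mathbb{Z}}
\def\BPD{\operatorname{BPD}}
\def\Des{\operatorname{Des}}
\def\id{\operatorname{id}}
\def\perm{\operatorname{perm}}
\def\std{\operatorname{std}}
\def\words{\operatorname{words}}

\title{Knuth moves for partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Pylyavskyy showed that four families of moves connect the plactic biwords that insert to a given bumpless pipe dream. We extend this from complete flags to all partial flags. For any set $K$ of positive integers, those biwords in the fiber whose labels lie in $K$ are connected, without leaving $K$, by the classical Knuth moves and a new family of hook moves. None of these moves is redundant. We also determine the classes that the moves generate on arbitrary biwords, plactic or not.
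\end{abstract}

\maketitle

\section{Introduction}

Schensted's insertion \cite{Sch} sends a word to a semistandard tableau, and Knuth \cite{Knu} proved that its fibers are the classes generated by
\[bac\sim bca\quad(a<b\le c),\qquad acb\sim cab\quad(a\le b<c).\]
These relations define the plactic monoid \cite{LS}. On the alphabet $\{1,\dots,k\}$, this monoid models the multiplication of Schubert polynomials $\Sch_\pi$ for which the descent set $\Des(\pi)$ lies in $\{k\}$. These are the Schubert classes of a Grassmannian. More generally, the classes of a variety of partial flags with set of dimensions $K$ are indexed by permutations with $\Des(\pi)\subseteq K$.

Huang and Pylyavskyy \cite{HP1} extended left and right Schensted insertion to the bumpless pipe dreams (BPDs) of Lam, Lee, and Shimozono \cite{LLS}. In \cite{HP2} they singled out the plactic biwords, on which the two insertions agree, and found relations that connect each fiber. Their relations change labels by one at a time, and their theorem allows all labels. It is thus the case $K=\Z_{>0}$ of complete flags. Later, Huang and Nguyen \cite{HN} gave growth diagrams for this correspondence, and Samuel \cite{Sam} constructed an action of the plactic algebra on RC graphs. To our knowledge, no relations have been given for a general set $K$. In this paper we find them.

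\begin{defn}
A \textbf{biletter} $\binom ak$ consists of a \textbf{letter} $a$ and a \textbf{label} $k$, integers with $1\le a\le k$. A \textbf{biword} is a finite sequence of biletters. It is \textbf{plactic} if its labels weakly decrease, and it is a \textbf{$K$-biword} if its labels lie in $K$. We write $\binom{\mathbf a}{k}$ for the word $\mathbf a$ with all labels equal to $k$.
\end{defn}

For a plactic biword $Q$, let $\varphi(Q)$ be its insertion BPD. The three facts about $\varphi$ that we use are listed at the end of this section.

\begin{defn}\label{def:moves}
A \textbf{$K$-move} replaces a consecutive subword that is one side of the following relations by the other side.
\begin{enumerate}
\item[(K1)] $\binom{b\,a\,c}{k}\sim\binom{b\,c\,a}{k}$, where $k\in K$ and $a<b\le c$.
\item[(K2)] $\binom{a\,c\,b}{k}\sim\binom{c\,a\,b}{k}$, where $k\in K$ and $a\le b<c$.
\item[(H)] The \textbf{hook relation}
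\[\binom{c_p\cdots c_1\,a}{k}\binom{b_1\cdots b_q}{l}\sim\binom{c_p\cdots c_1}{k}\binom{a\,b_1\cdots b_q}{l},\]
where $l<k$ are consecutive elements of $K$, $p,q\ge0$, $p+q=k-l$, and
\[c_p>\dots>c_1>a\le b_1\le\dots\le b_q.\]
\end{enumerate}
We write $Q\approx_KQ'$ if two $K$-biwords are connected by $K$-moves, and $Q\sim_KQ'$ if they are so connected through plactic biwords only.
\end{defn}

When $k=l+1$, the cases $(p,q)=(0,1)$ and $(1,0)$ of (H) are relations (3) and (4) of \cite[Definition 1.3]{HP2}. Hence the $\Z_{>0}$-moves are exactly the generalized Knuth relations of that paper. We can now state the main result.

\begin{thm}\label{thm:main}
Let $K\subseteq\Z_{>0}$ and $D\in\BPD(\pi)$. The set
\[\words_K(D):=\{Q\text{ a plactic $K$-biword}:\varphi(Q)=D\}\]
is nonempty if and only if $\Des(\pi)\subseteq K$, and in that case it is a single $\sim_K$-class.
\end{thm}

The case $K=\{k\}$ is Knuth's theorem, and the case $K=\Z_{>0}$ is \cite[Theorem 1.4]{HP2}. We do not assume the latter, so we also obtain a new proof of it. Taking $K$ to be an interval sharpens it: two biwords in a fiber can be connected without leaving the range of their labels. When $K$ has gaps, new moves are needed.

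\begin{ex}\label{ex:intro}
Let $K=\{1,3\}$ and let $D$ be the BPD of $3142$ of weight $x_1^2x_2$. Its plactic biwords are
\[\left(\begin{smallmatrix}2&1&1\\3&3&1\end{smallmatrix}\right),\qquad
\left(\begin{smallmatrix}2&1&1\\3&2&1\end{smallmatrix}\right),\qquad
\left(\begin{smallmatrix}2&1&1\\3&1&1\end{smallmatrix}\right).\]
The relations of \cite{HP2} join the outer two only through the middle one, which is not a $K$-biword. A hook move with $p=q=1$ joins them directly.
\end{ex}

In \cite{HP2} a move is forbidden if its result is not plactic, so the classes there do not form a monoid. Theorem~\ref{thm:main} lets us remove this restriction and describe the monoid of all $K$-biwords modulo $\approx_K$. For $\pi\ne\id$, let $d_1(\pi)$ and $d_2(\pi)$ be the smallest and largest descents.

\begin{thm}\label{thm:monoid}
The $\approx_K$-classes of arbitrary $K$-biwords are in bijection with the sequences $(D_1,\dots,D_r)$, $r\ge0$, such that
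\[D_i\in\BPD(\pi_i),\qquad \varnothing\ne\Des(\pi_i)\subseteq K,\qquad d_1(\pi_i)<d_2(\pi_{i+1}).\]
Such a sequence corresponds to the class of $Q_1\cdots Q_r$, for any $Q_i\in\words_K(D_i)$. In particular, plactic $K$-biwords satisfy $Q\approx_KQ'$ if and only if $\varphi(Q)=\varphi(Q')$.
\end{thm}

This theorem does not describe the fibers of left or right insertion on non-plactic biwords, and we make no claim about those. Our last statement says that the list of relations is optimal.

\begin{thm}\label{thm:minimal}
No instance of (K1), (K2), or (H) follows from the other instances. Moreover, every set of relations on $K$-biwords that generates $\approx_K$ contains every instance of (H). In particular, consecutive elements $l<k$ of $K$ force relations of length $k-l+1$.
\end{thm}

We use the following results of Huang and Pylyavskyy. Here $\pi\lessdot_k\pi t_{\alpha\beta}$ denotes a cover in Bruhat order with $\alpha\le k<\beta$.
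\begin{enumerate}
\item[(F1)] Successive right insertion is a bijection from the biwords with labels $k_1,\dots,k_n$ to the pairs formed by a chain $\id\lessdot_{k_1}\cdots\lessdot_{k_n}\pi$ in $S_\infty$ and an element of $\BPD(\pi)$ \cite[Section 3]{HP1}.
\item[(F2)] For plactic $Q$, right insertion from left to right and left insertion from right to left give the same BPD $\varphi(Q)$ \cite[Proposition 1.2]{HP2}.
\item[(F3)] The map $\varphi$ is constant on $\sim_{\Z_{>0}}$-classes \cite[Proposition 2.1]{HP2}.
\end{enumerate}

Section~\ref{sec:properties} studies plactic biwords through an insertion on reduced words. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The idea is to remove a biletter from either end of a biword and use induction, which reduces the problem to Bruhat intervals of length two. Section~\ref{sec:monoid} deduces Theorems~\ref{thm:monoid} and~\ref{thm:minimal}.

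\section{Properties of plactic $K$-biwords}\label{sec:properties}

We work with permutations of $\Z$ that move finitely many integers, and we allow any $K\subseteq\Z$. Put $\pi[m]:=\pi^{-1}(m)$. We call the sequence $(\pi[m])_{m\in\Z}$ the \textbf{line} of $\pi$, and $\pi[m]$ its \textbf{entry} in \textbf{place} $m$.

The line of $s_m\pi$ is obtained by exchanging the entries in places $m$ and $m+1$. The line of $\pi t_{\alpha\beta}$ is obtained by exchanging the entries $\alpha<\beta$. This gives a cover of $\pi$ exactly when $\alpha$ is left of $\beta$ and no entry between them has an intermediate value. We say that $t_{\alpha\beta}$ \textbf{straddles} $k$ if $\alpha\le k<\beta$. We have $k\in\Des(\pi)$ exactly when $k+1$ is left of $k$. Hence $\Des(s_m\pi)\subseteq\Des(\pi)$ whenever $s_m\pi<\pi$.

We use two standard facts \cite[Chapter 2]{BjB}. A Bruhat interval of length two has exactly two middle elements. The \emph{lifting property} says that if $\delta\lessdot\pi$, $s_m\delta>\delta$, and $s_m\pi<\pi$, then $\pi=s_m\delta$.

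Conjugation by $i\mapsto1-i$ reverses the order of both places and entries. It sends $s_m$ to $s_{-m}$ and $\lessdot_k$ to $\lessdot_{-k}$. We call it the \textbf{mirror symmetry}.

\begin{lemma}\label{lem:cover}
Let $\sigma=\rho t_{\alpha\beta}$, where $\alpha\le l<\beta$ and $\alpha$ is left of $\beta$ in $\rho$. Let $G$ be the set of entries between them.
\begin{enumerate}[(a)]
\item If $\rho\lessdot\sigma$ and $\Des(\rho)\subseteq[l,\infty)$, then all elements of $G$ exceed $\beta$, and $\Des(\sigma)\subseteq\Des(\rho)\cup\{l\}$.
\item If all elements of $G$ exceed $\beta$, then $\rho\lessdot\sigma$. The only possible element of $\Des(\rho)\setminus\Des(\sigma)$ is $\beta$, and it occurs exactly when $\beta+1\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the entries $\le l$ of $\rho$ increase, so $G$ has no element below $\alpha$. The cover condition excludes values between $\alpha$ and $\beta$. In both parts, passing from $\rho$ to $\sigma$ creates the inversions $\{\alpha,\beta\}$ and $\{\alpha,\gamma\}$, and destroys the inversions $\{\beta,\gamma\}$, for $\gamma\in G$. The statements follow.
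\end{proof}

Given $l\le k$, call an entry \textbf{low} if it is at most $l$, and \textbf{high} if it exceeds $k$. Then $\Des(\tau)\subseteq[l,k]$ means that the low entries of $\tau$ increase and so do the high entries. For such $\tau$, Lemma~\ref{lem:cover}(a) and its mirror image give the following.
\begin{enumerate}
\item[($*$)] If a cover $\tau\lessdot_k\tau'$ moves a low entry, or a cover $\tau\lessdot_l\tau'$ moves a high entry, then $\tau'=s_j\tau$ for some $j$ with $\tau[j]$ low and $\tau[j+1]$ high.
\end{enumerate}

A \textbf{plactic chain} for $\sigma$ is a chain $\id\lessdot_{k_1}\cdots\lessdot_{k_n}\sigma$ with labels $k_1\ge\dots\ge k_n$.

\begin{lemma}\label{lem:chains}
Every descent of $\sigma$ is a label of every plactic chain for $\sigma$. Some plactic chain for $\sigma$ has all its labels in $\Des(\sigma)$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:cover}(a) by induction. For the second, let $\sigma\neq\id$ and $l=d_1(\sigma)$. There is a place $m$ with $\sigma[m]>l\ge\sigma[m+1]$. Then $s_m\sigma\lessdot_l\sigma$ and $\Des(s_m\sigma)\subseteq\Des(\sigma)$, so induction applies.
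\end{proof}

The next notion is a form of the local rule in Lenart's growth diagrams \cite{Len}, which are also used in \cite{HP1}.

\begin{defn}
Let $l\le k$. An \textbf{$(l,k)$-square} is a quadruple $(\delta,\rho,\pi,\sigma)$ with
\[\Des(\delta)\subseteq[l,k],\qquad\delta\lessdot_k\rho\lessdot_l\sigma,\qquad\delta\lessdot_l\pi\lessdot_k\sigma,\]
such that if $\rho=\pi$, then the transpositions $\delta^{-1}\rho$ and $\rho^{-1}\sigma$ share an entry.
\end{defn}

By Lemma~\ref{lem:cover}(a) and its mirror image, all four permutations have their descents in $[l,k]$.

\begin{lemma}\label{lem:unique}
In an $(l,k)$-square, $\pi$ is determined by $\delta$, $\rho$, and $\sigma$.
\end{lemma}
\begin{proof}
If $\delta^{-1}\sigma$ is a product of two disjoint transpositions, then $\pi$ is the middle element of $[\delta,\sigma]$ other than $\rho$. Otherwise it is a $3$-cycle on entries $x<y<z$. Each cover in $[\delta,\sigma]$ then permutes these entries and adds one inversion among them. So they increase in $\delta$ or decrease in $\sigma$. Accordingly, the two lower covers or the two upper covers are given by $t_{xy}$ and $t_{yz}$. These straddle no common integer, so at most one $\pi$ satisfies $\delta\lessdot_l\pi\lessdot_k\sigma$.
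\end{proof}

An \textbf{indexed reduced word} is a map $w\colon A\to\Z$ on a finite set of integers $A=\{a_1<\dots<a_n\}$ such that the product
\[\perm(w):=s_{w(a_1)}\cdots s_{w(a_n)}\]
is reduced. We write $w=(w(a_1),\dots,w(a_n))$, and we let $w^-$ be the restriction of $w$ to $A\setminus\{a_1\}$. An \textbf{$l$-site} of $\pi$ is a place $m$ with $\pi[m]\le l<\pi[m+1]$.

\begin{defn}\label{def:insertion}
For $a\notin A$ and $l\in\Z$, define $w\leftarrow\binom al$ on $A\cup\{a\}$ recursively.
\begin{enumerate}
\item[(R1)] If $a$ is smaller than all elements of $A$, extend $w$ by sending $a$ to the first $l$-site of $\perm(w)$.
\end{enumerate}
Otherwise let $z=\min A$, $m=w(z)$, and $v=w^-\leftarrow\binom al$.
\begin{enumerate}
\item[(R2)] If $\perm(v)\ne\perm(w)$, extend $v$ by sending $z$ to $m$.
\item[(R3)] If $\perm(v)=\perm(w)$, extend $v$ by sending $z$ to the first $l$-site of $\perm(v)$ after $m$.
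\end{enumerate}
Left insertion $\binom al\rightarrow w$ is the mirror image: replace ``first'' by ``last'' and ``after'' by ``before''.
\end{defn}

These algorithms are not new. They are forms of Little's bumping \cite{Lit}, written as growth rules in the sense of Fomin \cite{Fom} for the strong and weak orders, as in \cite{LLMS,LamS}. The right version is the rule of \cite{HN} for distinct letters. The left version is an unbounded form of the insertion of Bergeron and Billey \cite{BB}; see also \cite{Baa}. We prove the properties that we need.

\begin{lemma}\label{lem:bijection}
The map $u=w\leftarrow\binom al$ is an indexed reduced word, and $\perm(w)\lessdot_l\perm(u)$. Conversely, given $u$ and $\rho\lessdot_l\perm(u)$, there is exactly one pair $(w,a)$ with $\perm(w)=\rho$ and $u=w\leftarrow\binom al$. The same holds for left insertion.
\end{lemma}
\begin{proof}
We use induction on length. The first claim is clear for (R1). For (R2), lifting gives $s_m\perm(v)>\perm(v)$, so multiplying $\perm(w^-)\lessdot_l\perm(v)$ by $s_m$ gives the required cover. For (R3), we have $\perm(v)[m+1]\le l$, so there is an $l$-site after $m$, and the claim follows.

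For the converse, let $z$ be the least index of $u$ and let $m'=u(z)$. If $\rho\ne\perm(u^-)$, the last rule applied must be (R2), so $w(z)=m'$. Lifting gives $s_{m'}\rho<\rho$. Hence $s_{m'}\rho\lessdot_l\perm(u^-)$, and induction gives a unique pair $(w^-,a)$.

If $\rho=\perm(u^-)$, then $m'$ is an $l$-site of $\rho$. From left to right, the $l$-sites alternate with the places $m$ where $\rho[m]>l\ge\rho[m+1]$, and an $l$-site comes first. If $m'$ is the first $l$-site, only (R1) is possible, and $(w,a)=(u^-,z)$. Otherwise only (R3) is possible, and $w(z)$ must be the last such place $m$ before $m'$. Induction applied to $s_m\rho\lessdot_l\perm(u^-)$ gives a unique pair $(w^-,a)$.
\end{proof}

The first assertion of the next proposition is the counterpart of \cite[Theorem 3.3]{HP1}. The second is the tool for our connectivity argument.

\begin{prop}\label{prop:commute}
Let $w\colon A\to\Z$ satisfy $\Des(\perm(w))\subseteq[l,k]$, where $l\le k$, and let $x,y\notin A$ be distinct. Then
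\[\Bigl(\tbinom xk\rightarrow w\Bigr)\leftarrow\tbinom yl=\tbinom xk\rightarrow\Bigl(w\leftarrow\tbinom yl\Bigr).\]
The permutations of $w$, $\binom xk\rightarrow w$, $w\leftarrow\binom yl$, and this common result form an $(l,k)$-square.
\end{prop}
\begin{proof}
We use induction on $|A|$. Let $z=\min(A\cup\{x,y\})$. By mirror symmetry we may assume $z\ne x$.

Suppose $z=y$. Let $\delta,\rho,\pi$ be the first three permutations in the statement. Then $\pi=s_m\delta$, where $m$ is the first $l$-site of $\delta$. Both sides extend $\binom xk\rightarrow w$ by a value at $y$. If $\rho\ne\pi$, then by ($*$) the first non-low entry of $\rho$ is still in place $m+1$, and both values are $m$. If $\rho=\pi$, then $\rho[m]$ is high and all earlier entries are low. Both values are then $m-1$, and the two transpositions share the entry $\rho[m]$.

Now suppose $z\in A$, and put $m=w(z)$. Let $(\delta,\rho,\pi,\sigma)$ be the square given by induction for $w^-$. Let $\delta'=s_m\delta$, $\rho'$, $\pi'$ be the first three permutations for $w$. The two sides agree away from $z$. Let $m_1$ and $m_2$ be the values at $z$ of the left and right sides. We must show that $m_1=m_2$, and check the condition on transpositions whenever $\rho'=\pi'$. Up to mirror symmetry there are four cases.

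\textbf{Case 1 ($\delta'\ne\rho$, $\delta'\ne\pi$).} Here $\rho'=s_m\rho>\rho$ and $\pi'=s_m\pi>\pi$. Suppose $s_m\sigma<\sigma$. Lifting gives $\rho=\pi=s_m\sigma$. By ($*$), each cover in $\delta\lessdot\rho\lessdot\sigma$ exchanges a low entry with an adjacent high entry. They share an entry, so $\rho=s_{m\pm1}\delta$. It follows that $\delta[m]$ and $\delta[m+1]$ are both low or both high. They are out of order in $\delta'$, contrary to hypothesis. Hence $s_m\sigma>\sigma$, and $\sigma\notin\{\rho',\pi'\}$. Thus $m_1=m_2=m$, and the new quadruple is $s_m$ times the old one.

In the next two cases $\delta'=\pi\ne\rho$. Then $\rho'=s_m\rho>\rho$ and $\pi'=s_n\pi$, where $n$ is the first $l$-site of $\pi$ after $m$. The entries of $\pi$ in places $m+1,\dots,n$ are low, and those in places $m$ and $n+1$ are not.

\textbf{Case 2 ($\delta'=\pi\ne\rho$, $\sigma=\rho'$).} Here $\sigma[m+1]$ is low, and $m_1$ is the first $l$-site of $\sigma$ after $m$. If $\sigma\ne\pi'$, then $m_2=n$. By ($*$) applied to $\pi\lessdot_k\sigma$, places $m+1,\dots,n$ of $\sigma$ are still low and place $n+1$ is not, so $m_1=n$. If $\sigma=\pi'$, then $\sigma[n]$ is high. So $n>m+1$, and places $m+1,\dots,n-1$ of $\sigma$ are low. Hence $m_1=m_2=n-1$, and the two new transpositions share the entry $\sigma[n]$.

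\textbf{Case 3 ($\delta'=\pi\ne\rho$, $\sigma\ne\rho'$).} Here $m_1=m$, and lifting applied to $\rho\lessdot\sigma$ gives $\sigma[m]<\sigma[m+1]$. So the cover $\pi\lessdot_k\sigma$ moves a low entry into place $m$ or out of place $m+1$. By ($*$), $\sigma=s_{m-1}\pi$ or $\sigma=s_{m+1}\pi$.

In the first event, places $m-1,m,m+1$ of $\delta$ are low, low, high. The middle element $\rho\neq\pi$ of $[\delta,\sigma]$ is then $s_{m-1}\delta$, which has two low entries out of order. This is impossible. So $\sigma=s_{m+1}\pi=\pi'$ and $n=m+1$. Places $m,m+1,m+2$ read $\alpha\beta\eta$ in $\delta$ and $\beta\eta\alpha$ in $\sigma$, with $\alpha<\beta<\eta$. They therefore read $\alpha\eta\beta$ in $\rho$, which gives $\beta\le k<\eta$. Thus $m$ is a $k$-site of $\sigma$ and $m_2=m$. Note that $\rho'\ne\pi'$.

\textbf{Case 4 ($\delta'=\rho=\pi$).} Here $\pi[m]$ is high and $\pi[m+1]$ is low. By ($*$) and the definition of a square, $\sigma=s_{m\pm1}\pi$. By symmetry assume $\sigma=s_{m+1}\pi$. Then $\pi[m+2]$ is high and $\pi'=\sigma$. Let $n$ be the last $k$-site of $\pi$ before $m$. Then $\rho'=s_n\pi\ne\sigma$, so $m_1=n$. The value $m_2$ is the last $k$-site of $\sigma$ before $m+1$. Since $\sigma$ agrees with $\pi$ in places $\le m$ and $\sigma[m]$ is high, $m_2=n$. Again $\rho'\ne\pi'$.
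\end{proof}

A \textbf{standard biword} has distinct letters and arbitrary integer labels; we drop the condition $a\le k$. Definition~\ref{def:moves} applies to standard biwords unchanged. For a plactic standard biword $Q$, let $\psi(Q)$ be the result of right inserting its biletters into the empty word, from left to right. The results above have three consequences.

First, by Lemma~\ref{lem:bijection}, recording the permutations of the prefixes is a label-preserving bijection
\begin{equation}\label{eq:record}
\psi^{-1}(w)\longrightarrow\{\text{plactic chains for }\perm(w)\}.
\end{equation}
Second, $\psi(Q)$ is also the result of left insertion from right to left. This is clear for one biletter, and follows in general from Lemma~\ref{lem:chains} and Proposition~\ref{prop:commute} by induction. Third, mirror symmetry extends to standard biwords: reversing $Q$ and negating its labels negates $\psi(Q)$. This operation turns $K$-moves into $(-K)$-moves.

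If all values of $w$ exceed $l$, then $w\leftarrow\binom al$ just extends $w$ by $a\mapsto l$, because (R1) gives $l$ and (R3) never occurs. Hence:
\begin{enumerate}
\item[($**$)] If the labels of $Q$ strictly decrease, then $\psi(Q)$ sends each letter to its label.
\end{enumerate}

\begin{lemma}\label{lem:invariant}
For standard biwords, both sides of (H) are $\sim_\Z$-equivalent to the biword with the same letters and labels $k,k-1,\dots,l$. Moreover, $Q\sim_KQ'$ implies $\psi(Q)=\psi(Q')$.
\end{lemma}
\begin{proof}
In a decreasing word with constant label, $\Z$-moves with $(p,q)=(1,0)$, applied from right to left, lower every label but the first by one. In an increasing word with constant label, $\Z$-moves with $(p,q)=(0,1)$, applied from left to right, raise every label but the last by one. Repeating these operations within the two factors of either side of (H) produces the labels $k,k-1,\dots,l$. All intermediate biwords are plactic.

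If $UVW$ is plactic, then $\psi(UVW)$ is obtained from $\psi(V)$ by left inserting $U$ and then right inserting $W$. So it suffices to compare the two sides of each relation, and by the first paragraph we may take $K=\Z$. For $a<b<c$, Definition~\ref{def:insertion} gives
\begin{equation}\label{eq:table}
\begin{aligned}
\tbinom{bac}{k},\ \tbinom{bca}{k}&\mapsto(k-1,k+1,k),&\quad
\tbinom{ab}{k},\ \tbinom{a}{k+1}\tbinom bk&\mapsto(k+1,k),\\
\tbinom{acb}{k},\ \tbinom{cab}{k}&\mapsto(k+1,k-1,k),&
\tbinom{ba}{k+1},\ \tbinom{b}{k+1}\tbinom ak&\mapsto(k,k+1).
\end{aligned}
\end{equation}
These are all the relations for $K=\Z$.
\end{proof}

\begin{ex}
Let $Q=\left(\begin{smallmatrix}2&1&3\\3&1&1\end{smallmatrix}\right)$. The first two biletters give $w=(1,3)$, whose permutation has line $2143$. Inserting the third biletter into $w^-$ gives $v=(3,1)$, with the same permutation. The first $1$-site after place $1$ is $2$, so (R3) gives $\psi(Q)=(2,3,1)$. By ($**$), this is also $\psi\left(\begin{smallmatrix}2&1&3\\3&2&1\end{smallmatrix}\right)$.
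\end{ex}

\section{Proof of the main theorem}\label{sec:proof}

Most of the work goes into the version of the theorem for standard biwords.

\begin{prop}\label{prop:standard}
For every $K\subseteq\Z$ and every indexed reduced word $w$, any two elements of
\[W_K(w):=\{Q\text{ a plactic standard $K$-biword}:\psi(Q)=w\}\]
are $\sim_K$-equivalent.
\end{prop}

We use induction on the length of $\sigma:=\perm(w)$, for all $K$ at once. By \eqref{eq:record} and Lemma~\ref{lem:chains}, we may assume $\ell(\sigma)\ge2$ and $\Des(\sigma)\subseteq K$. These assumptions and the induction hypothesis are in force in the next four lemmas.

A \textbf{right step} is a pair $(\rho,l)$ with $l\in K$, $\rho\lessdot_l\sigma$, and $\Des(\rho)\subseteq K\cap[l,\infty)$. A \textbf{left step} is a pair $(\pi,k)$ with $k\in K$, $\pi\lessdot_k\sigma$, and $\Des(\pi)\subseteq K\cap(-\infty,k]$. We regard right and left steps as different objects. A biword $U\binom yl\in W_K(w)$ has the right step $(\perm(\psi(U)),l)$, and its left step is defined symmetrically. Every step arises in this way, by \eqref{eq:record}, Lemma~\ref{lem:chains}, and mirror symmetry.

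Suppose two elements of $W_K(w)$ have the same right step $(\rho,l)$. By Lemma~\ref{lem:bijection} they are $U\binom yl$ and $U'\binom yl$ with $\psi(U)=\psi(U')$. By induction, $U$ and $U'$ are connected by $(K\cap[l,\infty))$-moves through plactic biwords. These are $K$-moves, and appending $\binom yl$ keeps every biword plactic. The same argument applies to left steps. Thus each step determines one $\sim_K$-class in $W_K(w)$. Call two steps \textbf{linked} if they determine the same class. It suffices to link all right steps, or all left steps.

\begin{lemma}\label{lem:link}
Let $l\le k$ lie in $K$, and let $\delta\lessdot_k\rho\lessdot_l\sigma$ with $\Des(\delta)\subseteq K\cap[l,k]$. There is a unique $(l,k)$-square $(\delta,\rho,\pi,\sigma)$. The pair $(\rho,l)$ is a right step, $(\pi,k)$ is a left step, and they are linked.
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem:bijection} twice, write $w=(\binom xk\rightarrow v)\leftarrow\binom yl$, where $\perm(v)=\delta$ and $\perm(\binom xk\rightarrow v)=\rho$. By Lemma~\ref{lem:chains} and \eqref{eq:record}, $v=\psi(V)$ for a plactic $\Des(\delta)$-biword $V$. Then $\binom xkV\binom yl$ lies in $W_K(w)$ and has right step $(\rho,l)$. Its left step completes a square by Proposition~\ref{prop:commute}. Uniqueness is Lemma~\ref{lem:unique}.
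\end{proof}

Call $\sigma$ a \textbf{$K$-hook} if there are consecutive elements $l<k$ of $K$ and $n\in[l,k]$ such that
\[\sigma=s_n\,(s_{n+1}\cdots s_k)\,(s_{n-1}\cdots s_l).\]
Equivalently, $\sigma$ fixes the integers outside $[l,k+1]$, and the rest of its line is
\[l+1,\dots,n,\quad k+1,\ l,\quad n+1,\dots,k.\]
The mirror image of a $K$-hook is a $(-K)$-hook.

\begin{lemma}\label{lem:hook}
If $\sigma$ is a $K$-hook, then all right steps are linked.
\end{lemma}
\begin{proof}
Let $(\sigma t_{\alpha\beta},j)$ be a right step. Then $j\in K\cap[l,k]=\{l,k\}$. If $\beta=k+1$, then $\alpha=l$ by Lemma~\ref{lem:cover}(a). Otherwise $\alpha=l<\beta\le n$. In that case $\beta=n$, since a smaller $\beta$ would be a descent of $\sigma t_{\alpha\beta}$ outside $K$. If $n>l$, then $l\in\Des(\sigma)$ forces $j=l$. If $n=l$, then $\beta=k+1$. So there are at most two right steps.

Every reduced word for $\sigma$ uses each of $s_l,\dots,s_k$ once, and has $s_ns_{n+1}\cdots s_k$ and $s_ns_{n-1}\cdots s_l$ as subwords. Hence the letters $w^{-1}(k),\dots,w^{-1}(l)$ decrease until $w^{-1}(n)$ and then increase. Let $H$ and $H'$ be the two sides of (H) with these letters, so that $p=k-n$ and $q=n-l$. They lie in $W_K(w)$ by ($**$) and Lemma~\ref{lem:invariant}.

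It remains to see that $H$ and $H'$ have different right steps. If $q=0$, their last labels differ. If $q>0$ and the steps were equal, their prefixes of length $k-l$ would be $\sim_{\{l,k\}}$-equivalent by induction. But these prefixes have different labels and are too short for a hook move.
\end{proof}

\begin{lemma}\label{lem:raise}
If $\sigma$ is not a $K$-hook, then every right step is linked to a right step with label $d_1(\sigma)$.
\end{lemma}
\begin{proof}
Let $(\rho,l)$ be a right step, with $\sigma=\rho t_{\alpha\beta}$. By Lemma~\ref{lem:cover}(a), $l\le d_1(\sigma)$. Suppose $l<d_1(\sigma)$, and let $j\le d_1(\sigma)$ be the successor of $l$ in $K$. The entries $\le j$ of $\sigma$ increase, so $\beta>j$. By Lemma~\ref{lem:cover}(b), $(\rho,j)$ is also a right step. We assume that it is not linked to $(\rho,l)$ and show that $\sigma$ is a $K$-hook. The lemma then follows by iteration.

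Let $k=d_2(\rho)\ge j$; high entries are those exceeding $k$. Call $t_{\gamma\eta}$ \emph{admissible} if $\delta:=\rho t_{\gamma\eta}$ satisfies $\delta\lessdot_k\rho$ and $\Des(\delta)\subseteq K\cap[j,k]$. We claim that
\begin{equation}\label{eq:admissible}
\text{every admissible }t_{\gamma\eta}\text{ has }l<\gamma\le j\text{ and }\eta=\beta.
\end{equation}
Indeed, Lemma~\ref{lem:link} gives an $(l,k)$-square $(\delta,\rho,\pi,\sigma)$ and a $(j,k)$-square $(\delta,\rho,\pi',\sigma)$. By our assumption $\pi\ne\pi'$, so one of them is $\rho$. If $\pi=\rho$, then $t_{\gamma\eta}$ straddles $l$ and $k$, hence also $j$. The first square is then a $(j,k)$-square, contrary to uniqueness. So $\pi'=\rho$. This means that $\gamma\le j$, $\beta>k$, and the two transpositions share an entry. We have $\gamma>l$, since otherwise the second square would be an $(l,k)$-square. As $\alpha\le l<\gamma\le k$ and $\beta,\eta>k$, the shared entry is $\eta=\beta$. This proves \eqref{eq:admissible}.

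A high entry of $\rho$ immediately followed by a non-high entry gives an admissible transposition. Such a pair exists because $k\in\Des(\rho)$. By \eqref{eq:admissible} it is unique and has the form $\beta,\gamma$ with $l<\gamma\le j$. By ($*$), $\alpha$ immediately precedes $\beta$ in $\rho$. So $\beta$ is the only high entry of $\rho$ with a non-high entry anywhere to its right. Since $k$ is right of $k+1$, we get $\beta=k+1$.

Suppose $k>j$, and let $\gamma'$ be the first entry exceeding $j$ to the right of $\beta$. It occurs no later than the entry $k$, so it is not high. All entries between $\beta$ and $\gamma'$ are at most $j$. By the mirror image of Lemma~\ref{lem:cover}(b), $\rho t_{\gamma'\beta}\lessdot_k\rho$, and the only possible new descent is $j$. So $t_{\gamma'\beta}$ is admissible, contrary to \eqref{eq:admissible}.

Hence $k=j$, and the non-high entries of $\rho$ increase. The entries $\alpha$ and $\gamma$ are consecutive among them and $\alpha\le l<\gamma$, so $\alpha=l$. Thus the line of $\sigma$ comes from that of the identity by moving $k+1$ just in front of $l$. This is a $K$-hook with $n=l$.
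\end{proof}

\begin{lemma}\label{lem:core}
Let $l=d_1(\sigma)$ and $k=d_2(\sigma)$. If $K\subseteq[l,k]$ and $\sigma$ is not a $K$-hook, then all right steps are linked.
\end{lemma}
\begin{proof}
All right steps now have label $l$, and all left steps have label $k$. The sets
\[R=\{m:\sigma[m]>l\ge\sigma[m+1]\},\qquad L=\{m:\sigma[m]>k\ge\sigma[m+1]\}\]
are nonempty. The pair $r_m:=(s_m\sigma,l)$ is a right step exactly when $m\in R$, and $\lambda_m:=(s_m\sigma,k)$ is a left step exactly when $m\in L$. We claim that for $m\in L$,
\begin{equation}\label{eq:star}
\lambda_m\text{ is linked to every right step }(\rho,l)\text{ with }\rho\ne s_m\sigma.
\end{equation}
By lifting, $\delta:=s_m\rho<\rho$. So $\delta\lessdot_ls_m\sigma$ and $\Des(\delta)\subseteq K$. By ($*$), either the cover $\rho\lessdot_l\sigma$ moves no high entry, or $\rho=s_j\sigma$ with $j\in L\setminus\{m\}$, which forces $|j-m|\ge2$. In both cases $\rho[m]$ is high and $\rho[m+1]$ is not, so $\delta\lessdot_k\rho$. Thus $(\delta,\rho,s_m\sigma,\sigma)$ is a square, and Lemma~\ref{lem:link} gives \eqref{eq:star}.

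If $L\not\subseteq R$, then \eqref{eq:star} finishes the proof. If $R\not\subseteq L$, its mirror image does. So assume $L=R$. For each $m\in L$, the entry $\sigma[m]$ is then high and $\sigma[m+1]$ is low. If $\sigma[m-1]$ is high, then $(s_{m-1}s_m\sigma,s_m\sigma,s_m\sigma,\sigma)$ is a square. It links $\lambda_m$ to $r_m$, and \eqref{eq:star} again finishes the proof. The same holds by symmetry if $\sigma[m+2]$ is low. So assume that neither happens for any $m\in L$. Then:
\begin{enumerate}
\item[($\dagger$)] The entries $\sigma[m]$, $m\in L$, are the only high entries with a non-high entry to their right. The entries $\sigma[m+1]$, $m\in L$, are the only low entries with a non-low entry to their left.
\end{enumerate}
If $|L|\ge3$, then by \eqref{eq:star} any two right steps are linked to a common $\lambda_m$. So assume $|L|\le2$.

\textbf{Case 1 ($l=k$).} If $|L|=1$, then ($\dagger$) gives $\sigma=s_k$, which we have excluded. If $|L|=2$, then ($\dagger$) shows that no entry lies between the two pairs. So the line of $\sigma$ is $\dots,k+1,k-1,k+2,k,\dots$, that is, $\sigma=s_{k-1}s_{k+1}s_k$. By ($*$), the chains for $\sigma$ with all labels $k$ correspond to its two reduced words. Hence $|W_K(w)|=2$. By \eqref{eq:table}, the two elements are the two sides of (K1) or (K2).

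\textbf{Case 2 ($l<k$).} Let $l^+$ be the successor of $l$ in $K$, and $k^-$ the predecessor of $k$. Since $l+1$ is left of $l$, we can choose an entry $\beta\in(l,l^+]$ and a low entry $\alpha$ to its right, as close together as possible. All entries between them exceed $l^+$. Put $\rho=\sigma t_{\alpha\beta}$. By Lemma~\ref{lem:cover}(b), $(\rho,l)$ is a right step. As $\beta$ is not high, \eqref{eq:star} links this step to every $\lambda_m$. If $|L|=2$, every right step is linked to some $\lambda_m$, and we are done.

Let $L=\{m\}$. By ($\dagger$), $\sigma[m]=k+1$, $\sigma[m+1]=l=\alpha$, and $\sigma$ fixes the integers outside $[l,k+1]$. If $l^+=k$, then the entries $l+1,\dots,k$ increase and $\sigma$ is a $K$-hook. Therefore $l^+\le k^-$.

By the mirror construction, there is a left step $(\pi,k)$ linked to $r_m$, where $\pi=\sigma t_{\gamma,k+1}$, $\gamma\in(k^-,k]$, and all entries of $\sigma$ between $k+1$ and $\gamma$ are at most $k^-$. Put $\delta=\rho t_{\gamma,k+1}=\pi t_{l\beta}$. The lines are
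\[\sigma:\ \dots\beta\dots k+1,\ l\dots\gamma\dots\qquad\qquad
\delta:\ \dots l\dots\gamma,\ \beta\dots k+1\dots\]
Since $\beta\le l^+\le k^-$, the entries of $\rho$ between $k+1$ and $\gamma$ are also at most $k^-$. The mirror image of Lemma~\ref{lem:cover}(b) gives $\delta\lessdot_k\rho$ and $\Des(\delta)\subseteq K$. Comparing lengths gives $\delta\lessdot_l\pi$. So $(\delta,\rho,\pi,\sigma)$ is a square, and $(\rho,l)$ is linked to $r_m$. By \eqref{eq:star}, all right steps other than $r_m$, including $(\rho,l)$, are linked to $\lambda_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
If $\sigma$ is a $K$-hook, apply Lemma~\ref{lem:hook}. Otherwise put $K'=K\cap[d_1(\sigma),\infty)$ and $K''=K\cap[d_1(\sigma),d_2(\sigma)]$. Moves for these sets are $K$-moves, and $\sigma$ is not a hook for either of them. By Lemma~\ref{lem:raise}, each element of $W_K(w)$ is equivalent to an element of $W_{K'}(w)$. By the mirror image of that lemma, applied to $K'$, it is equivalent to an element of $W_{K''}(w)$. This last set is connected by Lemma~\ref{lem:core}.
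\end{proof}

We now return to ordinary biwords and BPDs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The criterion for $\words_K(D)$ to be nonempty follows from (F1) and Lemma~\ref{lem:chains}.

For any $K\subseteq\Z$, the $K$-moves preserve the condition $1\le a\le k$ on biletters. Indeed, in (H) we have $a\le b_1\le l$ if $q>0$, and $a\le c_p-p\le l$ if $q=0$.

Let $\std(Q)$ be obtained by renumbering the letters of $Q$ as $1,2,\dots$ in increasing order, with equal letters taken from left to right. The condition for a move consists of comparisons $u\le v$ or $u>v$ in which $u$ is left of $v$, and no move exchanges equal letters. So the moves on $Q$ correspond exactly to the moves on $\std(Q)$. Also, $Q$ is determined by $\std(Q)$ and its multiset of letters. By Lemma~\ref{lem:invariant} and Proposition~\ref{prop:standard}, plactic $K$-biwords $Q,Q'$ are therefore $\sim_K$-equivalent exactly when they have the same multiset of letters and
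\[\psi(\std(Q))=\psi(\std(Q')).\]
This criterion does not involve $K$. Hence $\sim_K$ is the restriction to $K$-biwords of a single relation $\sim$, which is both $\sim_\Z$ and $\sim_{\Z_{>0}}$. By (F3), it remains to show that $\varphi$ separates the $\sim$-classes. We do this by counting.

For a class $C$, let $\sigma_C=\perm(\psi(\std(Q)))$, where $Q\in C$. By Proposition~\ref{prop:standard} for $K=\Z$ and \eqref{eq:record}, $C$ is in label-preserving bijection with the plactic chains for $\sigma_C$. In particular, all these chains have positive labels. Suppose $\sigma_C\ne\id$, and let $i$ be the least integer that it moves. Then $\Des(\sigma_C)\subseteq[i,\infty)$, and the entry just before $i$ is larger than $i$. Exchanging these two entries and applying Lemma~\ref{lem:chains} gives a plactic chain for $\sigma_C$ with last label $i$. So $i\ge1$, and $\sigma_C\in S_\infty$.

For $\sigma\in S_\infty$, let $n_\sigma$ be the number of classes $C$ with $\sigma_C=\sigma$. For a weakly decreasing sequence $\mathbf k=(k_1,\dots,k_n)$ of positive integers, let $N(\sigma,\mathbf k)$ be the number of plactic chains for $\sigma$ with these labels. Counting the biwords with labels $\mathbf k$ by classes, and again by (F1), gives
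\[\sum_\sigma N(\sigma,\mathbf k)\,n_\sigma=\sum_\sigma N(\sigma,\mathbf k)\,|\BPD(\sigma)|.\]
In particular each $n_\sigma$ is finite. By Monk's rule,
\[\prod_{i=1}^n(x_1+\dots+x_{k_i})=\sum_\sigma N(\sigma,\mathbf k)\,\Sch_\sigma.\]
These products span the polynomial ring, and the linear functional $\Sch_\sigma\mapsto n_\sigma-|\BPD(\sigma)|$ vanishes on all of them. Hence $n_\sigma=|\BPD(\sigma)|$.

Finally, fix $n$ and $M$, and let $X$ be the finite set of permutations in $S_\infty$ of length $n$ with descents in $[1,M]$. By Lemma~\ref{lem:chains}, $\sigma_C\in X$ exactly when $C$ contains a biword of length $n$ with labels at most $M$. By (F1) and Lemma~\ref{lem:chains}, $\varphi$ maps these classes onto $\bigsqcup_{\sigma\in X}\BPD(\sigma)$. The two sets have the same size, so the map is injective. As $n$ and $M$ are arbitrary, $\varphi$ separates the classes.
\end{proof}

\begin{ex}
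Let $\sigma=3142$, whose line is $2413$. For $K=\{1,3\}$ this is a $K$-hook. For $K=\{1,2,3\}$ it falls under Case 2 of Lemma~\ref{lem:core}, with $L=R=\{2\}$. The lines of $\delta$, $\rho$, and $\pi$ are $1324$, $1423$, and $2314$. This square belongs to the middle biword of Example~\ref{ex:intro}. That biword shares its right step with the first biword there, and its left step with the third.
\end{ex}

\section{Arbitrary biwords}\label{sec:monoid}

We write $\Des(D)$, $d_1(D)$, and $d_2(D)$ for the corresponding data of the permutation of a BPD $D$. The product below is defined when descents are separated; products of this kind appear in \cite{Hua,HP1}.

\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
All BPDs in this proof have nonempty descent sets contained in $K$. If $d_1(D)\ge d_2(E)$, define $DE:=\varphi(UV)$, where $U\in\words_K(D)$, $V\in\words_K(E)$, and $UV$ is plactic. Such $U$ and $V$ exist, since their labels can be chosen in $\Des(D)$ and $\Des(E)$. Conversely, by Lemma~\ref{lem:chains}, their existence implies $d_1(D)\ge d_2(E)$.

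Let $U',V'$ be another choice. We may assume that the last label of $U$ is at least that of $U'$. Then $UV'$ is plactic, and (F2) gives $\varphi(UV)=\varphi(UV')=\varphi(U'V')$. So $DE$ is well defined.

Suppose $DE$ and $EF$ are both defined. Choose biwords $U,V,W$ for $D,E,F$ with labels in the respective descent sets. Then $UVW$ is plactic, so $(DE)F$ and $D(EF)$ are both defined and equal $\varphi(UVW)$.

A \emph{contraction} of a sequence of BPDs replaces two adjacent terms $D,E$ by $DE$, when this is defined. Contractions shorten the sequence. By the previous paragraph, two different contractions of a sequence give the same result after one more contraction each. By Newman's diamond lemma \cite{New}, every sequence contracts to a unique sequence that admits no contraction. These are the sequences in the theorem.

For a $K$-biword $Q$, let $\Phi(Q)$ be the full contraction of the sequence of BPDs of its biletters. The terms coming from a nonempty plactic consecutive subword $V$ can be contracted to the single term $\varphi(V)$. Both sides of each relation are plactic with the same $\varphi$, so $\Phi$ is constant on $\approx_K$-classes. For the same reason, $\Phi(Q_1\cdots Q_r)=(D_1,\dots,D_r)$ for a sequence as in the theorem.

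Conversely, for any sequence of BPDs, the class of $Q_1\cdots Q_r$ is independent of the choice of $Q_i\in\words_K(D_i)$, by Theorem~\ref{thm:main}. By the definition of $DE$, this class is unchanged under contraction. Hence $Q$ lies in the class associated with $\Phi(Q)$, and the two maps are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Let $H$ and $H'$ be the two sides of a hook relation for $l<k$. In each of them, the letters with label $k$ strictly decrease and the letters with label $l$ weakly increase. So (K1) and (K2) do not apply. A hook move for a different pair of labels would need a strictly decreasing subword with label $l$, or a weakly increasing subword with label $k$, of length at least two. There is none. A hook move for $l<k$ uses the whole biword, and the letters determine $p$ and $q$.

Thus $\{H,H'\}$ is a $\approx_K$-class, and each proper consecutive subword of $H$ is alone in its class. Any generating set of relations must change $H$, so it contains the relation between $H$ and $H'$.

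Now let $V$ and $V'$ be the two sides of (K1) or (K2) with label $k$. Hook moves do not change the letters, so any sequence of moves from $V$ to $V'$ uses (K1) or (K2). The first such move is applied to a biword with the letters of $V$ and a constant label $k'$. By Theorem~\ref{thm:monoid}, this biword inserts to $\varphi(V)$. By Lemma~\ref{lem:chains}, the descent set of $\varphi(V)$ equals both $\{k\}$ and $\{k'\}$. So the biword is $V$. A three-letter word admits at most one Knuth move, so the relation used is the given one.
\end{proof}

\end{document}
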